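# The Exact Sampling Rate of Compressive Multiplexers

Claude

*Autonomous unpublished manuscript*

## Abstract

A compressive multiplexer modulates $M$ signals of Nyquist rate $W$ by random binary codes, adds them, and samples the sum with one converter. Ahmed and Romberg proved that nuclear-norm minimization recovers an ensemble of rank $R$ from a rate of order $R(M+W)$ times several logarithmic factors. We find the required rate up to a factor $1\pm\epsilon$ whenever $R$ exceeds a power of $\log(MW)$. With a random all-pass filter in each channel, any given ensemble is recovered at rate $(1+\epsilon)\delta_R$ and is not recovered at rate $(1-\epsilon)\delta_R$. Here $\delta_R\le 2R(M+W+\sqrt{MW})$ is the threshold for a dense Gaussian measurement matrix. Without filters, the same threshold governs stationary Gaussian ensembles. Above the threshold, the time-averaged error is within a constant factor of the noise level.

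These results follow from a sampling theorem for general convex regularizers. Its proof shows that the binary equations collected in a short time interval act on a convex set like a single Gaussian inequality.

## 1 Introduction

This paper determines how fast a compressive multiplexer has to sample. The device takes $M$ signals, each of Nyquist rate $W$, multiplies them by independent $\pm1$ waveforms, and feeds the sum to one converter running at rate $\Omega$. Acquiring the signals separately takes $MW$ samples per second. If they are mixtures of $R$ latent signals, there are only $R(M+W-R)$ unknowns.

Ahmed and Romberg [1] analyzed two versions of the device. For the modulated multiplexer (M-Mux), they proved recovery when $\Omega\gtrsim R(\mu^2M+W)\log^3(MW)$, where $\mu$ measures concentration in time. For the version with a random filter in each channel (FM-Mux), they obtained $\Omega\gtrsim R(M+W)\log^5(MW)$ with no condition on $\mu$. Their simulations show a phase transition at a small multiple of the number of unknowns. Their theorems do not locate it, and they leave open whether the structure imposed by the hardware costs samples compared with a dense Gaussian matrix.

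We show that, to first order, it costs none. Theorems 1 and 2 place the transition at the Gaussian threshold $\delta_R$, and they prove both success above it and failure below it. Theorem 3 does the same for general convex signal models. The codes are binary throughout, and the rank need not be proportional to the dimensions.

The proof exploits oversampling. On an interval much shorter than $1/W$, the ensemble is close to a constant vector $z\in\mathbb R^M$, so the $L$ samples taken there are nearly $L$ binary equations in $z$. We show that these equations can be exchanged for the single inequality $\langle g,z\rangle\ge\sqrt L\|z\|$, with $g$ Gaussian. After every interval has been exchanged, the outcome is decided by the projection of one Gaussian matrix onto the descent cone. The filters spread that projection evenly over time.

The rest of this section gives notation, an example and related work. Section 2 states the sampling theorems, and Sections 3, 4 and 5 prove them.

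### 1.1 Notation

For vectors, $\|\cdot\|$ is the Euclidean norm. For matrices, $\|\cdot\|$, $\|\cdot\|_{\rm F}$ and $\|\cdot\|_*$ are the operator, Frobenius and nuclear norms. The letters $g$ and $G$ denote standard Gaussian elements of $\mathbb R^M$ and $\mathbb R^{M\times W}$. The constants $C,c>0$ are absolute, while $C_\epsilon,c_\epsilon>0$ depend only on $\epsilon$. All of them may change between appearances.

### 1.2 Example application: Large sensor arrays

Suppose that an array is observed over a long window, so that $M\ll W$, and that $R\gg\log(MW)$. A receiver that knew the mixing matrix would still need $RW$ samples to determine the latent signals. By Theorem 2, the FM-Mux needs at most $(2+o(1))RW$ samples when the mixing matrix is unknown.

### 1.3 Related work

The multiplexer was proposed for sparse signals in [2]. The correlated case is treated in [1], and other architectures for it in [3]. At rank one the problem is closely related to blind deconvolution [4]. These guarantees involve unspecified constants and logarithmic factors. For matrix completion, the optimal order of the sample size was obtained recently [5, 6], without a sharp constant.

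Exact thresholds for dense Gaussian measurements come from Gordon's theorem [7, 8] and from conic integral geometry [9]. See [10] for the low-rank case. Oymak and Tropp [11] extended them to independent entries, with an error that is small relative to the ambient dimension, and they noted the empirical evidence for structured maps. Other universality results concern identically distributed rows [12], separable regularizers [13], and ellipsoid fitting [14]. None of them covers the multiplexer, whose measurements have rank one with a deterministic Fourier factor.

The closest precedents for our argument concern block matrices. Akhtiamov et al. [15] prove a min-max theorem for $k$ Gaussian blocks, losing a factor $2^k$ in probability. Monajemi and Donoho [16] compute finite-size $\ell_1$ transitions for block-diagonal matrices. Here there are at least $W$ blocks, their entries are binary, and the signal varies within each block.

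Our Gaussian inequality is the one in Gordon's theorem, and exchanging blocks one at a time is Lindeberg's method. Lemma 3 is the usual symmetrization step of Mendelson's small-ball method; see [17]. Lemma 4 resembles a step of Gross's golfing scheme [18].

## 2 Main results: Exact rates for the two multiplexers

### 2.1 Signal model

As in [1], the signals are real, periodic and bandlimited. Let $W$ be odd, and let $\varphi(t)\in\mathbb R^W$ list the functions $1$, $\sqrt2\cos2\pi\omega t$ and $\sqrt2\sin 2\pi\omega t$ for $1\le\omega\le(W-1)/2$. The ensemble is
$$x(t)=X_0\varphi(t),\qquad 0\le t<1,\qquad X_0\in\mathbb R^{M\times W}.$$
The matrix $X_0$ has the same singular values as the complex coefficient matrix of [1]. If it has rank $R\ge1$ and singular value decomposition $U\Sigma V^{\rm T}$, its coherence is
$$\mu^2=\frac1R\max_t\|V^{\rm T}\varphi(t)\|^2\ge1 .$$
We measure errors in the time-averaged norm $\|Z\|_{\rm av}=\int_0^1\|Z\varphi(t)\|\,dt$.

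### 2.2 The M-Mux and the FM-Mux

The M-Mux produces the samples
$$\mathcal A(X)_n=\langle d_n,X\varphi(n/\Omega)\rangle,\qquad 0\le n<\Omega,$$
where the codes $d_n\in\{\pm1\}^M$ have independent, uniformly random entries.

A *random all-pass filter* is a $W\times W$ orthogonal matrix. It multiplies the constant coefficient by a random sign and rotates each cosine–sine pair by a uniform angle, all independently. Let $\mathcal H$ apply such a filter $H_m$ to row $m$, independently of the codes. The FM-Mux is $\mathcal B=\mathcal A\mathcal H$ with independent filters $H_1,\dots,H_M$. This is the arrangement of [1, Fig. 6], in which the filters precede the modulators. We will also use a *common* filter, $H_1=\dots=H_M$.

### 2.3 Reconstruction

Let $\mathcal T$ be $\mathcal A$ or $\mathcal B$. We observe $y=\mathcal T(X_0)+\xi$ with $\|\xi\|\le\eta$. For a convex function $f$, finite at $X_0$, we solve
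$$\min_{X\in\mathbb R^{M\times W}} f(X)\quad\text{subject to}\quad\|y-\mathcal T(X)\|\le\eta. \tag{1}$$
The descent cone is $K=\{Z: f(X_0+tZ)\le f(X_0)\text{ for some }t>0\}$. Let $\Pi_K$ be the projection onto its closure. The statistical dimension
$$\delta(K)=\mathbb E\|\Pi_K(G)\|_{\rm F}^2$$
locates the phase transition for dense Gaussian measurements [9].

We call recovery **stable** if
$$\|\mathcal T(Z)\|_1\ge c_\epsilon\,\Omega\,\|\mathcal HZ\|_{\rm av}\qquad\text{for all }Z\in K,$$
with $\mathcal H$ equal to the identity for the M-Mux. In that case, for every noise vector, every solution $\tilde X$ of (1) obeys
$$\|\mathcal H(\tilde X-X_0)\|_{\rm av}\le\frac{2}{c_\epsilon}\,\frac{\eta}{\sqrt\Omega}. \tag{2}$$
In particular, $X_0$ is the unique solution when $\eta=0$. Recovery **fails** if $K$ contains a nonzero element of $\ker\mathcal T$. Then $X_0$ is not the unique solution, even without noise.

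For the nuclear norm, $\delta(K)$ depends only on $M$, $W$ and $R$. We denote it by $\delta_R$. Its asymptotic value in the proportional regime is computed in [9], and it always satisfies
$$R(M+W-R)-\tfrac12\le\delta_R\le2R\big(M+W+\sqrt{MW}\big). \tag{3}$$

In the theorems below, $0<\epsilon<1$ and $u\ge\log(eMW)$. **Each conclusion holds with probability at least $1-e^{-u}$.**

### 2.4 Sampling theorem for the M-Mux

**Theorem 1.** *Let $f$ be the nuclear norm and $\mathcal T=\mathcal A$.*

*(a) For a fixed $X_0$ of rank $R$ and coherence $\mu$, recovery is stable if*
$$\Omega\ge(1+\epsilon)\mu^2\delta_R+C_\epsilon Wu .$$

*(b) Let the ensemble be a fixed mixture of jointly stationary, centered Gaussian signals that are independent of the codes. Suppose that $X_0$ has rank $R$ almost surely. If $R\ge C_\epsilon u$ and $\Omega\ge(1+\epsilon)\delta_R$, recovery is stable. If $R\ge C_\epsilon u^7$ and $\Omega\le(1-\epsilon)\delta_R$, recovery fails.*

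Part (b) places no condition on the spectra of the signals or on the conditioning of the mixture. It covers products of real Gaussian factors, the model simulated in [1].

The bound for (1) discussed in [1] amplifies the noise by $\sqrt{\min(M,W)}$ in the Frobenius norm. Krahmer and Stöger [19] showed that dimensional factors in that norm are unavoidable in the worst case for blind deconvolution. The bound (2) uses a weaker norm and has no such factor.

### 2.5 Sampling theorems for the FM-Mux

With filters, the threshold is the same for every ensemble of a given rank.

**Theorem 2.** *Let $f$ be the nuclear norm, let $\mathcal T=\mathcal B$, and let $X_0$ be any fixed matrix of rank $R$.*

*(a) Recovery is stable if $\Omega\ge(1+\epsilon)\delta_R+C_\epsilon(M+W+u)u$. When $R\ge C_\epsilon u$, the condition $\Omega\ge(1+\epsilon)\delta_R$ suffices.*

*(b) If $R\ge C_\epsilon u^7$ and $\Omega\le(1-\epsilon)\delta_R$, recovery fails.*

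For a general descent cone $K$, put $\bar P=\mathbb E\,\Pi_K(G)$ and
$$\nu=\begin{cases}W+\max_m\|e_m^{\rm T}\bar P\|^2&\text{for independent filters},\\ M+W+\|\bar P\|^2&\text{for a common filter.}\end{cases}$$

**Theorem 3.** *Let $f$ be convex, let $X_0$ be fixed, and put $\delta=\delta(K)$. Let $\mathcal T=\mathcal A\mathcal H$, with independent filters or a common filter.*

*(a) Recovery is stable if $\Omega\ge(1+\epsilon)\delta+C_\epsilon(\nu+u)u$.*

*(b) If $\delta\ge C_\epsilon\nu u^7$ and $\Omega\le(1-\epsilon)\delta$, recovery fails.*

Since $\|\bar P\|_{\rm F}^2\le\delta$, the term $\max_m\|e_m^{\rm T}\bar P\|^2$ is small compared with $\delta$ unless a few channels dominate the model. For example, it is at most $\delta/k$ if $K$ is invariant under a group of channel permutations whose orbits all have at least $k$ elements.

### 2.6 Scope of the results

The guarantees concern one ensemble at a time. We do not treat the FM-Mux with the modulators placed before the filters. We do not claim that the factor $\mu^2$ in Theorem 1(a), or the exponent $7$, is optimal. For very small ranks, we obtain a sufficient rate with one logarithm but no exact threshold.

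## 3 Proof of Theorems 1–3: Reduction to flatness in time

We may assume that $\epsilon$ is small and that $1/\epsilon$ is an integer. It suffices to prove the theorems with $C\epsilon$ in place of $\epsilon$. Put $h=\lceil C_\epsilon u\rceil$.

The abbreviation *w.h.p.* means with probability at least $1-e^{-ch}$. Since $h\ge C_\epsilon\log(eMW)$, this is preserved under union bounds over polynomially many events in $MW$.

### 3.1 Tools

**Convex order.** Write $X\preceq Y$ if $\mathbb E\Psi(X)\le\mathbb E\Psi(Y)$ for all convex Lipschitz $\Psi$. We use these elementary facts.

- The order is preserved by linear maps and by concatenating independent vectors.
- A conditional expectation of $Y$ is $\preceq Y$. So is a convex combination of variables that are each $\preceq Y$.
- Centered Gaussian vectors are ordered like their covariances.
- For symmetric scalars, $|X|\le|Y|$ implies $X\preceq Y$. Also, $\mathbb E|Y|$ times a random sign is $\preceq Y$.

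**Concentration.** A $1$-Lipschitz function of a standard Gaussian vector has tails $e^{-t^2/2}$ on each side of its mean. A $1$-Lipschitz function with convex sublevel sets, evaluated at independent signs, deviates from its median by more than $t$ with probability at most $4e^{-t^2/16}$ [20]. Consequently, if $\sqrt Y$ is a $\kappa$-Lipschitz function of either kind and $t\ge1$, then
$$Y\ge(1-\epsilon)\mathbb EY-C\kappa^2t/\epsilon\quad\text{with probability at least }1-e^{-t}. \tag{4}$$

For a vector $d$ of independent signs, $\|z\|/\sqrt3\le\mathbb E|\langle d,z\rangle|\le\|z\|$. The Hanson–Wright inequality [21] gives $|d^{\rm T}Ad-\operatorname{tr}A|\le C(\|A\|_{\rm F}\sqrt h+\|A\|h)$ with probability at least $1-2e^{-h}$.

**Bandlimited signals.** For $z(t)=Z\varphi(t)$, Bernstein's inequality gives
$$\|z'\|_{L^p}\le\pi W\|z\|_{L^p},\qquad p=1,2,\infty. \tag{5}$$
The vector-valued form follows from M. Riesz's interpolation formula.

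For $N\ge W$, put $\varphi_b=\varphi(b/N)$. Then $N^{-1}\sum_{b=0}^{N-1}\varphi_b\varphi_b^{\rm T}=I$. Hence, for independent standard Gaussian vectors $g_b$, the matrix
$$G=N^{-1/2}\sum_b g_b\varphi_b^{\rm T} \tag{6}$$
is standard Gaussian.

**Sums of signs.** Let $S_q$ be a sum of $q$ independent signs, and let $\gamma$ be standard normal. Tusnády's lemma [22] couples them, with $S_q$ an odd function of $\gamma$, so that
$$|S_q|\le2+\sqrt q\,|\gamma|\qquad\text{and}\qquad|S_q-\sqrt q\,\gamma|\le2+\gamma^2/4 .$$
Put $\hat\gamma=\gamma\mathbf 1_{\{\gamma^2\le2h\}}$.

**Lemma 1.** *We have $S_q\preceq(\sqrt q+3)\gamma$. If $q\ge3h^2/\epsilon^2$, then $(1-\epsilon)\sqrt q\,\hat\gamma\preceq S_q$.*

*Proof.* The first coupling bound gives $S_q\preceq\sqrt q\,\gamma+2\operatorname{sign}\gamma$. Since $\frac23\operatorname{sign}\gamma\preceq\gamma$, the first claim follows by taking a convex combination.

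For the second, write $\sqrt q\,\hat\gamma=S_q\mathbf 1_{\{\gamma^2\le2h\}}+e$. Here $e$ is symmetric and $|e|\le h\le\epsilon\,\mathbb E|S_q|$. Thus $(1-\epsilon)\sqrt q\,\hat\gamma$ is a convex combination of $S_q\mathbf 1_{\{\gamma^2\le2h\}}$ and $(1-\epsilon)e/\epsilon$. Both are $\preceq S_q$. ∎

### 3.2 Main propositions and lemma

In the two propositions, $K$ is a closed convex cone, possibly random, that is independent of the codes and of $G$. We write $P=\Pi_K(G)$. The constant $C_0$ is absolute.

**Proposition 1.** *Suppose that for each fixed $t$ we have $\|P\varphi(t)\|^2\le\Delta$ w.h.p. If $\Omega\ge(1+C_0\epsilon)\Delta$ and $\Omega\ge C_\epsilon Wh$, then w.h.p.*
$$\|\mathcal A(Z)\|_1\ge c_\epsilon\Omega\|Z\|_{\rm av}\qquad\text{for all }Z\in K.$$

**Proposition 2.** *Let $C_\epsilon Wh^7\le\delta\le MW$. Suppose that for each fixed $t,t'$ with $\pi W|t-t'|\le\epsilon$, w.h.p.*
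$$\|P\varphi(t)\|^2\le(1+3\epsilon)\delta,\qquad\langle G\varphi(t'),P\varphi(t)\rangle\ge(1-3\epsilon)\delta .$$
*If $\Omega\le(1-C_0\epsilon)\delta$, then w.h.p. $K\cap\ker\mathcal A\ne\{0\}$.*

The filters supply these hypotheses.

**Lemma 2.** *Let $K$ be a fixed closed convex cone, and let $\delta$ and $\nu$ be as in Theorem 3. Put $P=\Pi_{\mathcal HK}(G)$. For fixed $t,t'$ with $\pi W|t-t'|\le\epsilon$, w.h.p.*
$$\|P\varphi(t)\|^2\le(1+\epsilon)\delta+C_\epsilon(\nu+h)h,$$
$$\langle G\varphi(t'),P\varphi(t)\rangle\ge(1-2\epsilon)\delta-C_\epsilon(\nu+h)h .$$

### 3.3 Deduction of the theorems

**Theorem 3.** Part (a) follows from Lemma 2 and Proposition 1, applied to the closure of $\mathcal HK$. If $K$ is closed, part (b) follows from Lemma 2 and Proposition 2.

Otherwise, choose increasing, finitely generated cones $K_j\subset K$ whose union is dense in $K$. Then $\Pi_{K_j}(G)\to\Pi_K(G)$ in $L^2$, so the parameters $\delta$ and $\nu$ of $K_j$ converge to those of $K$. Apply the closed case to $K_j$ for large $j$, with $\epsilon/2$ in place of $\epsilon$.

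**Theorem 2.** Let $T$ be the space of matrices $UA^{\rm T}+BV^{\rm T}$, which has dimension $R(M+W-R)$. The polar of the descent cone is
$$K^\circ=\{\sigma(UV^{\rm T}+Y):\ \sigma\ge0,\ Y\in T^\perp,\ \|Y\|\le1\}.$$
Write $G=G_T+G_\perp$ for the orthogonal decomposition along $T$. For some $\sigma=\sigma(G)\ge0$,
$$\Pi_K(G)=G_T-\sigma UV^{\rm T}+\operatorname{shrink}_\sigma(G_\perp), \tag{7}$$
where $\operatorname{shrink}_\sigma$ soft-thresholds the singular values.

The closure of $K$ contains a half-space of $T$, which gives the lower bound in (3). For the upper bound, compare $G$ with the point $\|G_\perp\|UV^{\rm T}+G_\perp$ of $K^\circ$, and use $\mathbb E\|G_\perp\|^2\le(\sqrt{M-R}+\sqrt{W-R})^2+1$. In particular, $\delta_R\ge R(M+W)/4$ and $\delta_R\ge R^2/2$.

The closed cone is invariant under every pair of left and right orthogonal maps that fixes $UV^{\rm T}$. Therefore $\bar P$ is a multiple of $UV^{\rm T}$, and $\|\bar P\|^2\le\delta_R/R$. For either kind of filter,
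$$\nu\le5\delta_R/R\le C(M+W).$$
Theorem 3 now gives Theorem 2, and it gives the same statement for a common filter.

**Theorem 1(b).** The coefficient vectors of a stationary Gaussian ensemble are independent across frequencies, and each is invariant under a phase rotation. Thus a common filter preserves the law of $X_0$. It also preserves the nuclear norm. So we may insert a common filter, condition on $X_0$, and apply the common-filter form of Theorem 2.

**Theorem 1(a).** Let $P=\Pi_K(G)$. The same invariance gives
$$\mathbb EP^{\rm T}P=\alpha_1VV^{\rm T}+\alpha_2(I-VV^{\rm T}),$$
where we set $\alpha_2=0$ if $R=W$. By (7), $PV=GV-\sigma U$, so $\alpha_1R\ge MR-1$. Also by (7), $\alpha_2\le M$. We have
$$\mathbb E\|P\varphi(t)\|^2=\alpha_2W+(\alpha_1-\alpha_2)\|V^{\rm T}\varphi(t)\|^2,\qquad\delta_R=\alpha_2W+(\alpha_1-\alpha_2)R .$$
The first quantity is at most $\mu^2\delta_R$ if $\alpha_1\ge\alpha_2$, and at most $\delta_R+1$ otherwise.

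The function $\|P\varphi(t)\|$ is $\sqrt W$-Lipschitz in $G$. Hence Proposition 1 applies with $\Delta=(1+\epsilon)\mu^2\delta_R+C_\epsilon Wh$. ∎

### 3.4 Proof of Lemma 2

The map $\mathcal H$ is orthogonal. So the pair in the lemma has the law of $(\mathcal HG,\mathcal HP)$, where from now on $P=\Pi_K(G)$ and $G$ is independent of $\mathcal H$.

Write $|X|$ for the largest row norm of $X$ if the filters are independent, and for the operator norm if they are common. We first claim that w.h.p.
$$|G|^2+|P|^2\le C(\nu+h),\qquad\big|\,\|P\|_{\rm F}-\sqrt\delta\,\big|\le C\sqrt h. \tag{8}$$
The map $\Pi_K$ is $1$-Lipschitz, which gives the second bound. Each entry of $P$ has variance at most $1$, so each row of $P-\bar P$ has norm at most $\sqrt W+C\sqrt h$ w.h.p. Concentration of the scalars $a^{\rm T}Pb$ over $1/4$-nets of the two unit spheres gives $\|P-\bar P\|\le C\sqrt{M+W+h}$. The same arguments apply to $G$.

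Let $\Theta(t)$ rotate the coefficients of frequency $\omega$ by $2\pi\omega t$, so that $\varphi(t)=\Theta(t)\varphi(0)$. This matrix commutes with the filters. Put $\zeta_m=H_m^{\rm T}\varphi(0)$. For fixed matrices $X,Y$ with rows $x_m^{\rm T},y_m^{\rm T}$,
$$\langle(\mathcal HX)\varphi(t'),(\mathcal HY)\varphi(t)\rangle=\sum_m\zeta_m^{\rm T}\Theta(t')^{\rm T}x_my_m^{\rm T}\Theta(t)\zeta_m .$$
Each $\zeta_m$ is isotropic, so this quadratic form has mean $\langle X\Theta(t'-t),Y\rangle$. For either kind of filter, its matrix has Frobenius norm at most $|X|\,\|Y\|_{\rm F}$ and operator norm at most $|X|\,|Y|$.

The coordinates of $\zeta_m$ have independent signs. These signs are independent of the moduli, which are at most $\sqrt2$. Apply Hanson–Wright given the moduli. Then apply Hoeffding's inequality to the diagonal part, grouped by frequency. W.h.p. the form is within
$$C\big(|X|\,\|Y\|_{\rm F}\sqrt h+|X|\,|Y|\,h\big)$$
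of its mean. For $Y=P$ and $X\in\{G,P\}$, (8) bounds this by $\epsilon\delta/2+C_\epsilon(\nu+h)h$. Taking $X=P$ and $t'=t$ proves the first inequality.

For the second, put $\Theta=\Theta(t'-t)$, so that $\|I-\Theta\|\le\epsilon$. Since $P\in K$ and $\langle G,P\rangle=\|P\|_{\rm F}^2$,
$$\langle G\Theta,P\rangle\ge\|P\|_{\rm F}^2-\|P\|_{\rm F}\,\|\Pi_K(G(I-\Theta))\|_{\rm F}.$$
The function $\|\Pi_K(\cdot)\|_{\rm F}$ is convex, and $G(I-\Theta)\preceq\epsilon G$. By concentration, the last norm is at most $\epsilon(\sqrt\delta+\sqrt{2h})$ w.h.p. Together with (8), this proves the lemma. ∎

## 4 Proof of Proposition 1: Recovery above the threshold

### 4.1 Main lemmas for Proposition 1

The first lemma loses a constant factor, so we apply it only to small terms. The second is sharp. Put $\Lambda=1/\epsilon$.

**Lemma 3.** *Let $\psi$ be a bounded function on a bounded set of matrices, and let $v_n(Z)\in\mathbb R^M$ be linear in $Z$. For either choice of sign,*
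$$\mathbb E\sup_Z\Big[\psi(Z)\pm\sum_n\big(|\langle d_n,v_n(Z)\rangle|-\mathbb E|\langle d_n,v_n(Z)\rangle|\big)\Big]\le\mathbb E\sup_Z\Big[\psi(Z)+3\sum_n\langle g_n,v_n(Z)\rangle\Big].$$

**Lemma 4.** *There is a constant $A$, depending only on $\epsilon$, with the following property. Let $D$ be an $\ell\times M$ matrix of independent signs, with $\ell\ge C_\epsilon h$. Let $\mathcal C\subset\mathbb R^M$ be closed and convex, and suppose that*
$$\mathbb E\operatorname{dist}\big((1+3\epsilon)\sqrt\ell\,g,\ \mathcal C\big)\le r,\qquad r\ge A\ell .$$
*Then, with probability at least $1-e^{-h}$, some $\lambda$ with $\|\lambda\|_\infty\le\Lambda$ satisfies*
$$\operatorname{dist}(D^{\rm T}\lambda,\mathcal C)\le r-(1-7\epsilon)\ell .$$

### 4.2 The exchange scheme

Set $\theta=\epsilon/(500\Lambda)$, $N=\lceil\pi W/\theta\rceil$ and $L=\lfloor\Omega/N\rfloor$. The hypothesis lets us assume that $L\ge C_\epsilon h$. Divide $[0,1)$ into $N$ equal intervals $I_b$, and keep $L$ samples from each.

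Write $z(t)=Z\varphi(t)$, $z_b=Z\varphi_b$ and $S(Z)=\sum_b\|z_b\|$. Since $\sum_b\|z_b\|^2=N\|Z\|_{\rm F}^2$ and $\|z_b\|\le\sqrt W\|Z\|_{\rm F}$,
$$S(Z)\ge N\|Z\|_{\rm F}/\sqrt W. \tag{9}$$
All suprema below are over $Z\in K$ with $\|Z\|_{\rm F}\le1$.

*Step 1: The Gaussian inequality.* Define $G$ by (6). Since $G-P\in K^\circ$, w.h.p. every $Z\in K$ satisfies
$$\sum_b\langle g_b,z_b\rangle=\sqrt N\langle G,Z\rangle\le\sqrt N\langle P,Z\rangle=\frac1{\sqrt N}\sum_b\langle P\varphi_b,z_b\rangle\le\sqrt{\frac\Delta N}\,S(Z). \tag{10}$$

*Step 2: A reserve of samples.* Put $L_0=\lceil\epsilon L\rceil$, $J=\lceil2A/\epsilon\rceil$ and $\ell=\lfloor(L-L_0)/J\rfloor$. In each interval, reserve $L_0$ samples. From the others, form $J$ batches of size $\ell$, with code matrices $D_{b1},\dots,D_{bJ}$. Define
$$\Xi_0=\sup_Z\sum_b\Big[\frac{L_0}{20}\|z_b\|-\Lambda\sum_{n\in I_b}|\langle d_n,z_b\rangle|\Big],$$
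$$\Xi_1=\sup_Z\sum_b\Big[3\sqrt{L_0}\langle g_{b0},z_b\rangle-\frac{L_0}2\|z_b\|-\Lambda\sum_{j=1}^J\|D_{bj}z_b\|_1\Big].$$
Here $n\in I_b$ ranges over the kept samples. Apply Lemma 3 to the reserved samples, using $\Lambda\ge1$ and $1/\sqrt3-1/20>1/2$. This gives $\mathbb E\Xi_0\le\mathbb E\Xi_1$. The expression inside $\Xi_1$ is concave in $Z$.

*Step 3: Exchanging the batches.* We alter $\Xi_1$ one batch at a time. Put $\sigma=(1+3\epsilon)\sqrt\ell$. For the batch $D=D_{bj}$, make the replacement
$$-k\|z_b\|-\Lambda\|Dz_b\|_1\quad\longrightarrow\quad\sigma\langle g,z_b\rangle-k'\|z_b\|,\qquad k'=k+(1-8\epsilon)\ell .$$
Here $g$ is a new Gaussian vector, and $k\ge L_0/2\ge A\ell$ is the current coefficient of $\|z_b\|$. We claim that the probability that the supremum is zero increases by at most $e^{-h}$.

Condition on everything else, and call the remaining concave terms $\psi(Z)$. Let
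$$\mathcal C=\{x\in\mathbb R^M:\ \sup_Z[\psi(Z)+\langle x,z_b\rangle]\le0\}.$$
By the minimax theorem, the new supremum is zero exactly when $\operatorname{dist}(\sigma g,\mathcal C)\le k'$. If this event has probability less than $e^{-h}$, the claim is immediate. Otherwise, Gaussian concentration gives
$$\mathbb E\operatorname{dist}(\sigma g,\mathcal C)\le k'+\sigma\sqrt{2h}\le k+(1-7\epsilon)\ell .$$
By Lemma 4, with probability at least $1-e^{-h}$ there are $\lambda$ and $v$ with $\|\lambda\|_\infty\le\Lambda$, $\|v\|\le k$ and $D^{\rm T}\lambda+v\in\mathcal C$. The old supremum is then zero, because
$$-k\|z_b\|-\Lambda\|Dz_b\|_1\le\langle D^{\rm T}\lambda+v,z_b\rangle .$$
This proves the claim.

After all $NJ$ exchanges, the expression has the form
$$\sigma_*\sum_b\langle g_b,z_b\rangle-k_*S(Z),\qquad\sigma_*\le(1+C\epsilon)\sqrt L,\quad k_*\ge(1-C\epsilon)L .$$
If $C_0$ is large enough, (10) shows that its supremum is zero w.h.p. Therefore $\Xi_1=0$ w.h.p.

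In general, $0\le\Xi_1\le3\sqrt{LN}\|G_0\|_{\rm F}$, where $G_0$ is built from the vectors $g_{b0}$ as in (6). By Cauchy–Schwarz, $\mathbb E\Xi_0\le3\sqrt{LNMW}\,e^{-ch}$. Markov's inequality and (9) now give, w.h.p.,
$$\sum_b\sum_{n\in I_b}|\langle d_n,z_b\rangle|\ge\frac{\epsilon L}{40\Lambda}S(Z)\qquad\text{for all }Z\in K. \tag{11}$$

*Step 4: Variation within an interval.* For $n\in I_b$, put $v_n=z(n/\Omega)-z_b$, so that $\|v_n\|\le\int_{I_b}\|z'\|$. By (5), every matrix $Z$ satisfies
$$\Big|\frac{S(Z)}N-\|Z\|_{\rm av}\Big|\le\theta\|Z\|_{\rm av},\qquad\sum_n\|v_n\|\le2\theta LS(Z),\qquad\sum_n\|v_n\|^2\le\theta^2L\sum_b\|z_b\|^2 .$$
The last inequality compares the covariances of two Gaussian linear functionals of $Z$. Together with Lemma 3 and (10), it gives
$$\begin{aligned}\mathbb E\sup_Z\Big[\sum_n|\langle d_n,v_n\rangle|-5\theta LS(Z)\Big]&\le3\theta\,\mathbb E\sup_Z\Big[\sqrt L\sum_b\langle g_b,z_b\rangle-LS(Z)\Big]\\&\le3\theta\sqrt{LNMW}\,e^{-ch}.\end{aligned}$$
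By Markov's inequality and (9), w.h.p. $\sum_n|\langle d_n,v_n\rangle|\le6\theta LS(Z)$ on $K$. Subtracting this from (11) yields
$$\|\mathcal A(Z)\|_1\ge\frac{\epsilon L}{80\Lambda}S(Z)\ge c_\epsilon\Omega\|Z\|_{\rm av}. \qquad∎$$

### 4.3 Proof of Lemma 3

Symmetrization bounds the left side by
$$\mathbb E\sup_Z\Big[\psi+2\sum_n\varepsilon_n|\langle d_n,v_n\rangle|\Big],$$
where the $\varepsilon_n$ are new independent signs. We remove the absolute values one at a time. For functions $\phi$ and $a$,
$$\sup_{Z,Z'}\big[\phi(Z)+\phi(Z')+|a(Z)|-|a(Z')|\big]\le\sup_{Z,Z'}\big[\phi(Z)+\phi(Z')+a(Z)-a(Z')\big],$$
since the two points on the right can be interchanged. Finally, $\varepsilon_nd_n$ has the law of $d_n$, and $2d_n\preceq3g_n$. ∎

### 4.4 Proof of Lemma 4

Let $p$ be the point of $\mathcal C$ nearest the origin. Write $p=\|p\|v$, where $v$ is a unit vector. Jensen's inequality gives $\|p\|\le r$. Set
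$$a^2=64\log(9/\epsilon^2),\qquad t_0=(2+a^2/\epsilon)\ell,\qquad A=\frac{t_0}{\epsilon\ell},\qquad\rho=1-\frac{t_0}r\ge1-\epsilon .$$

*The choice of $\lambda$.* Obtain $\lambda_n^*$ by clipping $\langle d_n,v\rangle$ to $[-\Lambda,\Lambda]$ and rounding toward zero to a multiple of $\epsilon$. Since $\mathbb E\langle d_n,v\rangle^4\le3$, we have $1-3\epsilon\le\mathbb E(\lambda_n^*)^2\le1$. Hoeffding's inequality gives, with probability at least $1-e^{-2h}$,
$$\|\lambda^*\|^2\le(1+\epsilon)\ell,\qquad\langle D^{\rm T}\lambda^*,v\rangle\ge\|\lambda^*\|^2\ge(1-4\epsilon)\ell. \tag{12}$$

*A bound for all possible choices.* Let $\mathcal N$ be the set of vectors that have entries in $\epsilon\mathbb Z\cap[-\Lambda,\Lambda]$ and squared norm at most $(1+\epsilon)\ell$. Then $|\mathcal N|\le(3/\epsilon^2)^\ell$.

Fix $\lambda\in\mathcal N$. Group its entries by absolute value, and apply Lemma 1 to each group. This gives
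$$D^{\rm T}\lambda\preceq(\|\lambda\|+C_\epsilon)g\preceq\rho(1+3\epsilon)\sqrt\ell\,g .$$
Hence $\mathbb E\operatorname{dist}(D^{\rm T}\lambda,\rho\mathcal C)\le\rho r$. This distance and $\langle D^{\rm T}\lambda,v\rangle$ both have variance at most $C\ell$. So $D^{\rm T}\lambda$ lies, with probability greater than $1/2$, in the convex set
$$\mathcal E=\{x:\ \operatorname{dist}(x,\rho\mathcal C)\le\rho r+\epsilon\ell,\ \ \langle x,v\rangle\le\epsilon\ell\}.$$
The function $D\mapsto\operatorname{dist}(D^{\rm T}\lambda,\mathcal E)$ is convex and $2\sqrt\ell$-Lipschitz, with median zero. By concentration and a union bound, it is at most $a\ell$ for all $\lambda\in\mathcal N$, except with probability $4\cdot3^{-\ell}$.

*Using convexity.* Put $\ell'=(1-5\epsilon)\ell$. By (12) and the preceding bound,
$$D^{\rm T}\lambda^*=x+e,\qquad x\in\mathcal E,\quad\|e\|\le a\ell,\quad\langle e,v\rangle\ge\ell' .$$
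Write $(1-\rho)p=tv$, where $0\le t\le t_0$. Then
$$\|e-tv\|^2\le a^2\ell^2+(t-\ell')^2\le a^2\ell^2+(t_0-\ell')^2 .$$
The choice of $t_0$ gives $\|e-tv\|\le t_0-\ell'+\epsilon\ell$. Since $\mathcal C$ is convex, $\rho\mathcal C+tv\subset\mathcal C$. Therefore
$$\operatorname{dist}(D^{\rm T}\lambda^*,\mathcal C)\le\operatorname{dist}(x,\rho\mathcal C)+\|e-tv\|\le\rho r+t_0-\ell'+2\epsilon\ell=r-(1-7\epsilon)\ell. \qquad∎$$

## 5 Proof of Proposition 2: Failure below the threshold

We must now satisfy the equations exactly, so we keep track of the signal at every sample time.

### 5.1 Main lemma for Proposition 2

Choose integers $a_1,\dots,a_4$ that depend only on $\epsilon$. Take $a_1\ge3/\epsilon^2$, and take each later one to be a sufficiently large multiple of its predecessor. Set
$$q=a_1h^2,\qquad\ell=a_2h^4,\qquad L=a_3h^6,\qquad\theta=\frac1{a_4h},\qquad\tau=\epsilon\sqrt L .$$
The hypothesis of the proposition ensures that $L\le\epsilon\delta\le MW$.

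A set $\mathcal Z$ of tuples $\mathbf z=(z_1,\dots,z_L)$ of vectors in $\mathbb R^M$ is *admissible* if it is nonempty, compact and convex, and its members satisfy $\|z_n\|\le1$ and $\|z_n-z_1\|\le\theta$ for all $n$. Define
$$[g,\mathbf z]=\min_n\langle g,z_n\rangle,\qquad F_{\mathcal Z}(g)=\max_{\mathbf z\in\mathcal Z}\big([g,\mathbf z]-\tau\|z_1\|^2\big),\qquad\bar F(\mathcal Z)=\mathbb EF_{\mathcal Z}(g).$$

**Lemma 5.** *Let $\mathcal Z$ be admissible, and suppose that $\bar F(\mathcal Z)\ge w$, where $\sqrt{\epsilon L}\le w\le2\sqrt L$. For a set $I$ of $\ell$ indices, let*
$$\mathcal Z'=\{\mathbf z\in\mathcal Z:\ \langle d_n,z_n\rangle=0\text{ for all }n\in I\}.$$
*Then w.h.p. $\mathcal Z'$ is nonempty and $\bar F(\mathcal Z')\ge w-(1+C\epsilon)\ell/(2w)$.*

### 5.2 The reverse exchange

*One interval.* Put $w_*=(1+C_1\epsilon)\sqrt L$, where $C_1$ is a large absolute constant. Suppose that $\mathcal Z$ is admissible and that
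$$\mathbb P\Big(\max_{\mathbf z\in\mathcal Z}[g,\mathbf z]\ge w_*\Big)\ge e^{-h}. \tag{13}$$
The maximum is $1$-Lipschitz in $g$, so $\bar F(\mathcal Z)\ge w_*-\sqrt{2h}-\tau$.

Apply Lemma 5 to $L/\ell$ successive batches. Each application reduces $w^2$ by at most $(1+C\epsilon)\ell$. For large $C_1$, we retain $w^2\ge\epsilon L$ throughout. Thus w.h.p. $\mathcal Z$ contains a solution of all $L$ equations. Since the final value of $\bar F$ is positive, the solution can be chosen nonzero.

*All intervals.* Let $N=\lfloor(1-C_2\epsilon)\delta/L\rfloor$, where $C_2$ is large compared with $C_1$. The hypotheses give $\pi W/N\le\theta$ and, for large $C_0$, $\Omega\le NL$.

Divide $[0,1)$ into $N$ equal intervals. Add extra samples, with independent codes, until each interval contains exactly $L$. This can only shrink the kernel. Let
$$\mathcal S=\{Z\in K:\ \max_t\|Z\varphi(t)\|\le1\}.$$
Write $\mathbf z_b(Z)$ for the tuple of values of $Z\varphi(t)$ at the sample times in interval $b$. By (5), these tuples satisfy the admissibility bounds when $Z\in\mathcal S$.

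Let $E_j$ be the event that some nonzero $Z\in\mathcal S$ satisfies the equations of every interval $b<j$, and satisfies $[g_b,\mathbf z_b(Z)]\ge w_*$ for every $b\ge j$.

Condition on all variables except those of interval $j$. The constraints of the other intervals are closed and convex. So the tuples $\mathbf z_j(Z)$ that they allow form an admissible set, unless there are none. Either $E_j$ has conditional probability less than $e^{-h}$, or (13) holds and $E_{j+1}$ occurs w.h.p. In both cases,
$$\mathbb P(E_{j+1})\ge\mathbb P(E_j)-e^{-ch}.$$
The event $E_N$ implies the proposition. It remains to show that $E_0$ holds w.h.p.

Define $G$ by (6). By the first hypothesis and (5), w.h.p.
$$\max_t\|P\varphi(t)\|\le(1-\theta)^{-1}\max_b\|P\varphi_b\|\le(1+2\epsilon)\sqrt\delta .$$
Then $Z=P/((1+2\epsilon)\sqrt\delta)$ belongs to $\mathcal S$.

We can write $g_b=N^{-1/2}G\varphi_b+g_b^\perp$, where $g_b^\perp$ is Gaussian, is independent of $G$, and has covariance at most $I$. By the second hypothesis, w.h.p. every sample time $t$ in every interval $b$ satisfies
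$$\langle g_b,Z\varphi(t)\rangle\ge\frac{1-3\epsilon}{1+2\epsilon}\sqrt{\frac\delta N}-\sqrt{2h}\ge w_* .$$
So $E_0$ holds w.h.p. ∎

### 5.3 Proof of Lemma 5

Put $\beta=\ell/w$ and $s_0=6\sqrt{h\ell}/w$. The choice of parameters gives $s_0^2\le\epsilon$. It also makes each of
$$s_0\sqrt{qh},\qquad\frac{s_0^2\ell h}{\epsilon\tau},\qquad\frac h{\epsilon\tau},\qquad\tau\theta^2,\qquad s_0\theta\sqrt{\log L},\qquad\frac{ws_0^2}{h^2} \tag{14}$$
at most $\epsilon\beta$. Terms of size $(MW)^Ce^{-ch}$ are also at most $\epsilon\beta$.

We use two facts repeatedly. First, if a concave function minus $\tau\|z_1\|^2$ is maximized over $\mathcal Z$ at $\mathbf z^*$, then its value at any other point $\mathbf z\in\mathcal Z$ is smaller by at least $\tau\|z_1-z_1^*\|^2$. Second, if $g'$ is standard Gaussian and independent of $\mathbf z$, then
$$\mathbb E[g',\mathbf z]\ge-\theta\sqrt{2\log L}. \tag{15}$$

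Write $F=F_{\mathcal Z}$, and let $\mathbf z^0=\mathbf z^0(g)$ be a maximizer for $F(g)$. For $\lambda\in\mathbb R^I$, define
$$F(g,\lambda)=\max_{\mathbf z\in\mathcal Z}\Big([g,\mathbf z]-\tau\|z_1\|^2+\sum_{n\in I}\lambda_n\langle d_n,z_n\rangle\Big).$$
Put $\chi_n=\langle d_n,z_n^0\rangle$, and define $B(\lambda)\ge0$ by
$$F(g,\lambda)=F(g)+\langle\lambda,\chi\rangle+B(\lambda).$$
The minimax theorem gives $F_{\mathcal Z'}(g)=\inf_\lambda F(g,\lambda)$, with value $-\infty$ if $\mathcal Z'$ is empty. We will bound $B$ from below.

*Step 1: The gain from a Gaussian perturbation.* For $0\le s\le s_0$, let
$$\Gamma_s(g)=\mathbb E_{g'}\max_{\mathbf z\in\mathcal Z}\big([g,\mathbf z]+s[g',\mathbf z]-\tau\|z_1\|^2\big)-F(g).$$
The vectors $g_1=(g+sg')/\sqrt{1+s^2}$ and $g_2=(g'-sg)/\sqrt{1+s^2}$ are independent and standard Gaussian. Moreover,
$$[g,\mathbf z]+s[g',\mathbf z]\ge\sqrt{1+s^2}\,[g_1,\mathbf z]+\frac s{\sqrt{1+s^2}}\big([g_2,\mathbf z]+[-g_2,\mathbf z]\big).$$
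Insert $\mathbf z=\mathbf z^0(g_1)$. Using (14), (15) and $\mathbb E[g_1,\mathbf z^0(g_1)]\ge w$, we obtain
$$\mathbb E\Gamma_s\ge(\sqrt{1+s^2}-1)w-C\epsilon\beta .$$

Let $\mathbf z^s$ be the maximizer in the definition of $\Gamma_s$. Strong concavity and (15) give
$$\tau\,\mathbb E_{g'}\|z_1^s-z_1^0\|^2\le\Gamma_s(g)+s\theta\sqrt{2\log L}.$$
For every $\tilde g$, we have
$$[\tilde g,\mathbf z]\ge[g,\mathbf z]+\langle\tilde g-g,z_1\rangle-\theta\|\tilde g-g\| .$$
Therefore, almost everywhere, the gradient of $F$ is within $\theta$ of $z_1^0$, and the gradient of $F+\Gamma_s$ is within $\theta$ of $\mathbb E_{g'}z_1^s$. It follows that
$$Y=\Gamma_s+s\theta\sqrt{2\log L}+4\tau\theta^2$$
satisfies $\|\nabla Y\|^2\le2Y/\tau$. Thus $\sqrt Y$ is $\tau^{-1/2}$-Lipschitz. By (4) and (14), w.h.p.
$$\Gamma_s(g)\ge(1-C\epsilon)\frac{ws^2}2-C\epsilon\beta \tag{16}$$
simultaneously for all multiples $s$ of $s_0/h^2$ in $[0,s_0]$.

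*Step 2: Comparing the codes with a Gaussian.* Let $\lambda^\flat$ be $\lambda$ with its $q$ largest entries, in absolute value, set to zero. Define
$$s(\lambda)=\max\Big\{(1-\epsilon)\|\lambda^\flat\|,\ \frac{\|\lambda\|}{\sqrt{2h}}\Big\}.$$
We claim that for every $g$, every $\|\lambda\|\le s_0$ and every $0\le s\le s(\lambda)$,
$$\mathbb E_dB(\lambda)\ge\Gamma_s(g)-\epsilon\beta. \tag{17}$$

We have $\mathbb E_dB(\lambda)=\mathbb E_dF(g,\lambda)-F(g)$, and $F(g,\lambda)$ is convex in the vectors $\lambda_nd_n$. By symmetry, assume that $\lambda\ge0$. Sort its entries in decreasing order, and divide them into consecutive groups of size $q$. Let $m_j$ be the smallest entry of group $j$. Then $q\sum_jm_j^2\ge\|\lambda^\flat\|^2$.

None of the following operations increases the expectation.

1. Replace each entry of group $j$ by $m_j$.
2. Replace each $d_n$ by its conditional expectation given the sum of the codes in its group. The contribution of group $j$ becomes $m_j\langle\sum_nd_n,\bar z_j\rangle$, where $\bar z_j$ is the average of the $z_n$ in that group.
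3. Replace the coordinates of $\sum_nd_n$ by independent copies of $(1-\epsilon)\sqrt q\,\hat\gamma$, using Lemma 1.

Removing the truncation from $\hat\gamma$ changes the expectation by at most $(MW)^Ce^{-ch}$. We arrive at a perturbation $\sum_j\sigma_j\langle g_j,\bar z_j\rangle$, with new independent Gaussian vectors $g_j$ and with $\sum_j\sigma_j^2\ge(1-\epsilon)^2\|\lambda^\flat\|^2$.

Alternatively, $\hat\gamma/\sqrt{2h}$ is dominated in convex order by a random sign. This gives a perturbation of the same form, with groups of size one and $\sum_j\sigma_j^2=\|\lambda\|^2/(2h)$.

In whichever case attains $s(\lambda)$, shrink the $\sigma_j$ until $\sum_j\sigma_j^2=s^2$. If $s>0$, condition on $g'=\sum_j\sigma_jg_j/s$. The perturbation becomes
$$s\Big\langle g',\sum_j(\sigma_j/s)^2\bar z_j\Big\rangle\ge s[g',\mathbf z].$$
This proves (17). The case $s=0$ is immediate.

*Step 3: Uniformity in $\lambda$.* Fix $g$ and $\lambda$ with $\|\lambda\|\le s_0$. The function $B(\lambda)$ is convex in the codes. If $\mathbf z$ attains $F(g,\lambda)$, then $(\lambda_n(z_n-z_n^0))_{n\in I}$ is a subgradient. By strong concavity, its norm is at most $s_0(\sqrt{B/\tau}+2\theta)$.

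Hence $\sqrt{B+4\tau\theta^2}$ is $s_0\tau^{-1/2}$-Lipschitz in the codes and has convex sublevel sets. Apply (4), with $t=3\ell h$, at each point of an $e^{-h}$-net of the ball $\|\lambda\|\le s_0$. The net has at most $e^{2\ell h}$ points. By (14), w.h.p.
$$B(\lambda)\ge(1-\epsilon)\mathbb E_dB(\lambda)-C\epsilon\beta$$
at every point of the net.

Combine this with (16) and (17), rounding $s(\lambda)$ down to a multiple of $s_0/h^2$. As functions of $\lambda$, $B$ is $2\sqrt{\ell M}$-Lipschitz and $s(\lambda)$ is $1$-Lipschitz. So we may pass from the net to the ball. W.h.p.,
$$B(\lambda)\ge(1-C\epsilon)\frac{w\,s(\lambda)^2}2-C\epsilon\beta\qquad\text{for all }\|\lambda\|\le s_0. \tag{18}$$

*Step 4: Conclusion.* Given $g$, the $\chi_n$ are independent and subgaussian, with variance at most $1$. So w.h.p. $\|\chi\|\le(1+\epsilon)\sqrt\ell$ and $\|\chi\|_\infty\le\sqrt{2h}$. For $\|\lambda\|\le s_0$, this gives
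$$|\langle\lambda,\chi\rangle|\le\|\lambda^\flat\|\,\|\chi\|+s_0\sqrt{2qh}\le(1+3\epsilon)\sqrt\ell\,s(\lambda)+C\epsilon\beta .$$
Together with (18), and writing $s=s(\lambda)$, we obtain
$$F(g,\lambda)-F(g)\ge(1-C\epsilon)\frac{ws^2}2-(1+3\epsilon)\sqrt\ell\,s-C\epsilon\beta .$$
The right side is always at least $-(1+C\epsilon)\beta/2$. On the sphere $\|\lambda\|=s_0$ we have $s\ge4\sqrt\ell/w$, so the right side is positive there. By convexity in $\lambda$, the global infimum is attained inside the ball. Therefore, w.h.p. in $g$ and the codes jointly,
$$F_{\mathcal Z'}(g)\ge F(g)-(1+C\epsilon)\frac\beta2 .$$

By Markov's inequality, w.h.p. over the codes this holds for all $g$ outside a set of Gaussian measure $e^{-ch}$. In particular, $\mathcal Z'$ is nonempty. On the exceptional set, $F_{\mathcal Z'}(g)\ge F(g)-2\|g\|-\tau$, which changes the expectation by at most $\epsilon\beta$. Integrating over $g$ proves the lemma. ∎
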